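\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Annihilators of Bochner-Martinelli currents]
{A short proof of the Jonsson-Wulcan theorem on Bochner-Martinelli
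residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R^f$ be the Bochner-Martinelli residue current of a tuple $f$ of
holomorphic germs with an isolated common zero at $0\in\C^n$. Jonsson and
Wulcan showed that the annihilator of $R^f$ equals $(f)$ exactly when $(f)$
is a complete intersection ideal, and that it is strictly larger than the
integral closure of $(f)^n$ when $n\geq 2$. We give a short, self-contained
proof. The first statement comes from the functoriality of the Koszul complex
and the second from the local integrability of $|z|^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In one variable, a holomorphic germ is divisible by $f$ exactly when it
annihilates the residue current $\dbar[1/f]$. Passare-Tsikh-Yger~\cite{PTY}
used the Bochner-Martinelli kernel to extend this current to tuples of
functions in several variables. Let $\cO$ be the ring of holomorphic germs at
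$0\in\C^n$, and let $f=(f_1,\ldots,f_m)$ be a tuple in $\cO$ with common zero
set $V(f)=\{0\}$. The \emph{Bochner-Martinelli residue current} $R^f$ has one
entry
\begin{equation}\label{def}
R^f_\I=\dbar|f|^{2\lambda}\wedge c_n\sum_{\ell=1}^n(-1)^{\ell-1}
\frac{\overline{f_{i_\ell}}\bigwedge_{q\neq\ell}\overline{df_{i_q}}}
{|f|^{2n}}\bigg|_{\lambda=0}
\end{equation}
for each $\I=\{i_1<\cdots<i_n\}\subseteq\{1,\ldots,m\}$. Here
$c_n=(-1)^{n(n-1)/2}(n-1)!$, $|f|^2=\sum|f_i|^2$, and the value at
$\lambda=0$ is obtained by analytic continuation from $\re\lambda\gg0$.

We write $\ann T$ for the ideal of all $h\in\cO$ that annihilate a current
$T$. The integral closure $\overline{(f)^n}$ consists of the germs $h$ with
$|h|\leq C|f|^n$ for some $C$. The ideal $(f)$ is a \emph{complete
intersection ideal} if it has a set of $n$ generators. Our purpose is to give
a simple proof of the following result, the main theorem of~\cite{JW}.

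\begin{thmA}
Let $f$ be a tuple in $\cO$ with $V(f)=\{0\}$. Then
\begin{equation}\label{incl}
\overline{(f)^n}\subseteq\ann R^f\subseteq(f).
\end{equation}
For $n\geq2$ we have $\overline{(f)^n}\neq\ann R^f$. Furthermore,
$\ann R^f=(f)$ if and only if $(f)$ is a complete intersection ideal.
\end{thmA}

The first inclusion goes back to~\cite{PTY}, the second to
Andersson~\cite{A}, and the other two assertions to
Jonsson-Wulcan~\cite{JW}. The proof in~\cite{JW} determines the nonzero
entries of $R^f$ from the Rees valuations of $(f)$, by way of a positivity
computation on a log-resolution. It combines this with Hickel's theorem on
Jacobian determinants~\cite{Hi}, Andersson's theorem on independence of the
Hermitian metric, the identification of $R^f$ with a Coleff-Herrera product
when $m=n$, and the Duality Principle~\cite{DS,P}. Wulcan~\cite{W2} treated
weighted currents along the same lines, and L\"ark\"ang~\cite{L} later proved
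Hickel's theorem by means of residue currents.

The proof below assumes none of these results, and it includes both
inclusions in \eqref{incl}. Apart from textbook facts it uses only Hironaka's
theorem, on which the construction of $R^f$ already rests.

There are two ingredients. The first is the following statement, in which $f$
and $g$ are viewed as columns and $B_\I$ is the square matrix formed by the
rows of $B$ with index in $\I$.

\begin{thmB}
Let $f$ be as in Theorem~A. Suppose that $f=Bg$, where $g$ is an $n$-tuple
and $B$ is an $m\times n$ matrix, both with entries in $\cO$. Then
\[
\ann\Big(\sum_\I(\det B_\I)\,R^f_\I\Big)=(g).
\]
\end{thmB}

Both directions of the criterion for $\ann R^f=(f)$ follow from this. If
$(f)$ is a complete intersection ideal, we let $g$ generate it. Conversely,
if $(f)$ annihilates $R^f$, we take $g=z$, the tuple of coordinates, and find
a minor $\det B_\I$ outside $(f)$. Such a minor can exist only for a complete
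intersection ideal.

The second ingredient is that $hR^f=0$ whenever $h/|f|^n$ is square
integrable. Since $1/|z|$ is locally square integrable for $n\geq2$, this
gives the first inclusion in \eqref{incl} and its strictness at the same
time.

Several of the tools are borrowed. The Koszul formalism is
Andersson's~\cite{A}. Theorem~B is a form of the transformation law for
residues. It can also be deduced from L\"ark\"ang's comparison
formula~\cite{L}, and the device of carrying a current equation along a
morphism of complexes appears in L\"ark\"ang-Mazzilli~\cite{LM}. That a minor
outside $(f)$ forces a complete intersection is Wiebe's
criterion~\cite{Wi}; see also \cite[Section~2.3]{BH} and~\cite{SRS}. We
follow its usual proof, but obtain the necessary information about socles
from Theorem~B. The use of a socle generator to detect $\ann R^f\neq(f)$ is
taken from~\cite{JW}, where that generator is a Jacobian. Replacing Jacobians
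by the minors of $B$ is what removes the need for positivity and Rees
valuations.

Section~\ref{rescurr} contains the background on residue currents, with
proofs. Theorem~B is proved in Section~\ref{proofB} and Theorem~A in
Section~\ref{annsection}. Section~\ref{examples} gives two examples.

\section{Residue currents}\label{rescurr}

The material in this section is known; see \cite{PTY}, \cite{A}
and~\cite{AW}. We put $\fa=(f)$ and $\fm=(z_1,\ldots,z_n)$. All currents on
$\C^n$ are germs at the origin.

\subsection{Residues of singular forms}
Let $\sigma_i=\bar f_i/|f|^2$. Let $\cA$ be the algebra of forms, defined
outside the origin, that is generated by the $\sigma_i$, the $\dbar\sigma_i$,
and the $(0,*)$-forms that are smooth across the origin.

Hironaka's theorem~\cite{H} provides a manifold $X$ and a proper holomorphic
map $\pi\colon X\to(\C^n,0)$, biholomorphic outside $\pi^{-1}(0)$, with the
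following property. The manifold $X$ is covered by charts with coordinates
$t$ in which $\pi^*f=\mu f'$, where $\mu=t_1^{a_1}\cdots t_n^{a_n}$ and $f'$
is a holomorphic tuple without common zeros. In such a chart, outside
$\{\mu=0\}$,
\begin{equation}\label{pull}
\pi^*\sigma_i=\frac1\mu\,\frac{\bar f_i'}{|f'|^2}
\qquad\text{and}\qquad
\pi^*\dbar\sigma_i=\frac1\mu\,\dbar\frac{\bar f_i'}{|f'|^2}.
\end{equation}

\begin{lma}\label{residue}
For $\alpha\in\cA$, the forms $|f|^{2\lambda}\alpha$ and
$\dbar|f|^{2\lambda}\wedge\alpha$ continue analytically, as currents, to a
half-plane $\re\lambda>-\epsilon$. The current
$\Res\alpha:=\dbar|f|^{2\lambda}\wedge\alpha|_{\lambda=0}$ is annihilated by
every $\bar z_j$ and every $d\bar z_j$. In particular, $\Res\alpha=0$ if
$\alpha$ has bidegree $(0,q)$ with $q\neq n-1$.
\end{lma}

\begin{proof}
For $\re\lambda\gg0$ both forms are the push-forwards of their pull-backs, so
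by a partition of unity we may work in a chart on $X$. By \eqref{pull},
$\pi^*\alpha=\omega/\mu^k$ with $\omega$ smooth. By the one-variable theory,
$|\mu|^{2\lambda}|f'|^{2\lambda}/\mu^k$ continues to $\re\lambda>-\epsilon$,
and its value at $\lambda=0$ is the tensor product $[1/\mu^k]$ of the
principal values $[1/t_i^{ka_i}]$. The two pull-backs therefore continue,
with values $[1/\mu^k]\,\omega$ and $\dbar[1/\mu^k]\wedge\omega$.

Each term of $\dbar[1/\mu^k]$ has a factor $\dbar[1/t_i^{ka_i}]$ with
$a_i>0$, and this factor is annihilated by $\bar t_i$ and $d\bar t_i$. Since
$\pi$ maps $\{t_i=0\}$ to the origin, $t_i$ divides $\pi^*z_j$. Hence
$\pi^*\bar z_j$ and $\pi^*d\bar z_j$ annihilate the term. Finally, a nonzero
$(0,q+1)$-current can be annihilated by all the $d\bar z_j$ only if $q+1=n$.
\end{proof}

Note that $\Res(\omega\wedge\alpha)=\pm\,\omega\wedge\Res\alpha$ if $\omega$
is smooth across the origin.

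\subsection{The Koszul complex}
Adjoin symbols $e_1,\ldots,e_m$ that anticommute with each other and with
$1$-forms, and write $e_\I=e_{i_1}\wedge\cdots\wedge e_{i_n}$. Let $\delta_f$
be the antiderivation that sends $e_i$ to $f_i$ and vanishes on ordinary
forms and currents. It anticommutes with $\dbar$, so
$\nabla_f=\delta_f-\dbar$ satisfies $\nabla_f^2=0$. Outside the origin, put
\[
\sigma=\sum_i\sigma_ie_i,\qquad u_k=\sigma\wedge(\dbar\sigma)^{k-1},\qquad
u=u_1+\cdots+u_m .
\]
From $\delta_f\sigma=1$ and $\delta_f\dbar\sigma=0$ we get $\delta_fu_1=1$
and $\delta_fu_{k+1}=\dbar u_k$, that is, $\nabla_fu=1$.

Let $U=|f|^{2\lambda}u|_{\lambda=0}$ and $R=\Res u$. By Lemma~\ref{residue},
$R=\Res u_n$. With $s=\sum\bar f_ie_i$ we have $s\wedge s=0$, so
$u_n=s\wedge(\dbar s)^{n-1}/|f|^{2n}$. Comparing with \eqref{def}, we find
\[
R=\pm\sum_\I R^f_\I\wedge e_\I,
\]
where the sign depends only on $n$. In particular, $\ann R=\ann R^f$.
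Continuing the identity
$\nabla_f(|f|^{2\lambda}u)=|f|^{2\lambda}-\dbar|f|^{2\lambda}\wedge u$ to
$\lambda=0$ gives the first of the two relations
\begin{equation}\label{nabla}
\nabla_fU=1-R,\qquad \delta_fR=0.
\end{equation}
The second follows by applying $\nabla_f$ to the first, since $\dbar R=0$ for
degree reasons.

\begin{lma}\label{division}
Let $g$ be any tuple in $\cO$, and let $W=W_1+\cdots+W_k$, where $W_j$ is a
$(0,j-1)$-current of degree $j$ in the symbols $e_i$. If
$\nabla_gW=h\in\cO$, then $h\in(g)$.
\end{lma}

\begin{proof}
The component of the equation of top degree in the $e_i$ is $\dbar W_k=0$. If
$k=1$, then $W_1$ is holomorphic and $h=\delta_gW_1\in(g)$. If $k>1$, then
$W_k=\dbar Y$ by the Dolbeault-Grothendieck lemma for currents. Now
$W+\nabla_gY=W-W_k+\delta_gY$ solves the same equation and has only $k-1$
components, so we conclude by induction.
\end{proof}

If $hR=0$, then $\nabla_f(hU)=h$ by \eqref{nabla}. Lemma~\ref{division} thus
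yields Andersson's inclusion
\begin{equation}\label{right}
\ann R^f\subseteq\fa .
\end{equation}

\section{Proof of Theorem B}\label{proofB}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the symbols of the Koszul complex
of $g$, and let $\beta$ be the homomorphism of exterior algebras that is
linear over forms and currents and sends $e_i$ to
$\sum_jB_{ij}\varepsilon_j$. It commutes with $\dbar$ because $B$ is
holomorphic, and $\delta_g\beta=\beta\delta_f$ because $f=Bg$. Applying
$\beta$ to \eqref{nabla} therefore gives
\begin{equation}\label{pushed}
\nabla_g(\beta U)=1-\beta R,\qquad\delta_g(\beta R)=0 .
\end{equation}
Moreover,
\[
\beta R=\pm S\wedge\varepsilon_1\wedge\cdots\wedge\varepsilon_n,
\qquad\text{where}\quad S=\sum_\I(\det B_\I)\,R^f_\I .
\]
The second relation in \eqref{pushed} says that $g_jS=0$ for all $j$.
Conversely, if $hS=0$, then the first relation gives $\nabla_g(h\beta U)=h$,
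and $h\in(g)$ by Lemma~\ref{division}. This proves Theorem~B.\qed

\smallskip

We record a classical consequence. In its proof, and once more below, we use
the following observation.
\begin{itemize}
\item[$(*)$] If $\fb\subsetneq\fc$ are ideals of $\cO$ and $\fb$ contains a
power of $\fm$, then there is an $h\in\fc\setminus\fb$ with
$\fm h\subseteq\fb$.
\end{itemize}
Indeed, take the largest $k$ with $\fm^k\fc\not\subseteq\fb$ and any
$h\in\fm^k\fc\setminus\fb$.

\begin{cor}\label{socle}
Let $g=Cz$, where $C$ is an $n\times n$ matrix over $\cO$, and suppose that
$V(g)=\{0\}$. Then every ideal $\fc\supsetneq(g)$ contains $\det C$.
\end{cor}

\begin{proof}
The current $R^g$ has a single entry. Theorem~B, applied to the trivial
factorization of $g$ and to $g=Cz$, gives $\ann R^g=(g)$ and
$\ann((\det C)R^g)=\fm$. By $(*)$ and the Nullstellensatz there is an
$h\in\fc$ such that $hR^g\neq0$ and $\fm hR^g=0$. Thus $hR^g$ and
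$(\det C)R^g$ are annihilated by all the $z_j$ and, by Lemma~\ref{residue},
by all the $\bar z_j$. Both are therefore multiples of the Dirac mass at the
origin, and so $(\det C-ch)R^g=0$ for some $c\in\C$. It follows that
$\det C\in ch+(g)\subseteq\fc$.
\end{proof}

\section{Annihilators}\label{annsection}

Theorem~A will follow from \eqref{right} and three propositions.

\begin{prop}\label{onlyif}
If $\fa R^f=0$, then $\fa$ is a complete intersection ideal.
\end{prop}

\begin{proof}
Write $f=Bz$. By Theorem~B the current $\sum(\det B_\I)R^f_\I$ has
annihilator $\fm$, so it is not zero. Since $\fa R^f=0$, there is an $\I$
with $\det B_\I\notin\fa$.

Choose $N$ with $\fm^N\subseteq\fa$, and for $\tau\in\C\setminus\{0\}$ put
\[
C=\tau B_\I+\diag(z_1^N,\ldots,z_n^N),\qquad g=Cz .
\]
Then $g_j=\tau f_{i_j}+z_j^{N+1}\in\fa$, and
$\det C\equiv\tau^n\det B_\I\not\equiv0$ modulo $\fa$. Fix a closed ball,
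centered at the origin, near which $f$ is holomorphic. For small $\tau$ the
tuple $g$ has no common zero on its boundary. The zero set of $g$ in the open
ball is then a compact analytic set, hence finite, so $V(g)=\{0\}$ as a germ.
Since $\fa$ contains $(g)$ but not $\det C$, Corollary~\ref{socle} shows that
$\fa=(g)$.
\end{proof}

\begin{prop}\label{ifpart}
If $\fa$ is a complete intersection ideal, then $\fa R^f=0$.
\end{prop}

\begin{proof}
By Nakayama's lemma we may number the $f_i$ so that $g=(f_1,\ldots,f_n)$
generates $\fa$. Write $f=Bg$, where the first $n$ rows of $B$ form the
identity matrix. The sections $v_j=\sum_i\bar B_{ij}e_i$ are smooth across
the origin, and
\[
\sigma=\sum_{j=1}^n\sigma_jv_j,\qquad
\dbar\sigma=\sum_{j=1}^n\dbar\sigma_j\wedge v_j+\sum_{j=1}^n\sigma_j\dbar v_j.
\]
Expand $u_n=\sigma\wedge(\dbar\sigma)^{n-1}$ accordingly. A term that
contains some $\dbar v_j$ has at most $n-2$ factors $\dbar\sigma_i$. It is
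thus a smooth form times an element of $\cA$ of bidegree $(0,q)$ with
$q\leq n-2$, and has no residue by Lemma~\ref{residue}. Every other term is a
multiple of $v_1\wedge\cdots\wedge v_n=\sum_\I\overline{\det B_\I}\,e_\I$.
Hence there is a single current $T$ such that
\begin{equation}\label{rankone}
R^f_\I=\overline{\det B_\I}\;T\qquad\text{for all }\I .
\end{equation}
By Theorem~B, $\fa$ annihilates $\big(\sum_\I|\det B_\I|^2\big)T$. The
function in parentheses is smooth and at least $1$, so $\fa T=0$, and
therefore $\fa R^f=0$.
\end{proof}

The last proposition is proved by the standard argument for the first
inclusion in \eqref{incl}, see \cite{PTY,A}, except that we keep track of the
vanishing of $\pi^*dz$, where $dz=dz_1\wedge\cdots\wedge dz_n$.

\begin{prop}\label{ltwo}
If $h\in\cO$ and $h/|f|^n$ is square integrable near the origin, then
$hR^f=0$.
\end{prop}

\begin{proof}
In a chart on $X$ we have $|\pi^*f|=|\mu||f'|$. By a change of variables, the
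meromorphic $n$-form $\pi^*(h\,dz)/\mu^n$ is therefore locally square
integrable, and hence holomorphic. By \eqref{pull}, $\mu^n\pi^*u_n$ is
smooth. So if $\varphi$ is a test function supported near the origin, then
$\Phi=\pi^*(h\varphi\,u_n\wedge dz)$ extends to a smooth form with compact
support on $X$. Up to sign, the action of $hR$ on $\varphi\,dz$ is the value
at $\lambda=0$ of
\[
\int_X\dbar|\pi^*f|^{2\lambda}\wedge\Phi
=-\int_X|\pi^*f|^{2\lambda}\,\dbar\Phi .
\]
This value is $-\int_X\dbar\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The second inclusion is \eqref{right}. By Propositions~\ref{onlyif}
and~\ref{ifpart}, it is an equality exactly when $\fa$ is a complete
intersection ideal.

If $h\in\overline{\fa^n}$, then $h/|f|^n$ is bounded, so the first inclusion
follows from Proposition~\ref{ltwo}. Now let $n\geq2$. By $(*)$, applied to
$\overline{\fa^n}\subsetneq\cO$, there is an $h\notin\overline{\fa^n}$ such
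that $z_jh\in\overline{\fa^n}$ for all $j$. Then
\[
\frac{|h|}{|f|^n}\leq\frac{C}{|z|},
\]
and the right hand side is square integrable near $0\in\C^n$. By
Proposition~\ref{ltwo}, $h\in\ann R^f\setminus\overline{\fa^n}$.
\end{proof}

\begin{remark}\label{colon}
Proposition~\ref{ltwo} says that $\ann R^f$ contains the multiplier ideal of
$\fa^n$. That this multiplier ideal lies in $\fa$ is Skoda's theorem, see
\cite[Section~9.6]{Laz}. Since $|z|^{1-n}$ is locally square integrable, we
also obtain the sharper inclusion
\[
\overline{\fa^n}:\fm^{n-1}\subseteq\ann R^f ,
\]
which is an equality for $f=z$.
\end{remark}

\section{Examples}\label{examples}

\begin{ex}
Let $n=2$ and $f=(z_1^2,z_1z_2,z_2^2)$, so that $\fa=\fm^2$. Then $f=Bz$,
where $B$ has rows $(z_1,0)$, $(z_2,0)$ and $(0,z_2)$. By Theorem~B,
\[
z_1z_2\,R^f_{\{1,3\}}+z_2^2\,R^f_{\{2,3\}}\neq0 .
\]
Both coefficients lie in $\fa$, so $\ann R^f\neq\fa$. On the other side,
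$\overline{\fa^2}=\fm^4$, while Remark~\ref{colon} gives
$\fm^3\subseteq\ann R^f$. In fact $\ann R^f=\fm^3$ by
\cite[Theorem~3.1]{W}.
\end{ex}

\begin{ex}
Let $n=1$ and $f=(z^2,z^2(1+z))$. Since $\bar z$ annihilates $\dbar[1/z^2]$,
the current $T$ in \eqref{rankone} is
\[
T=R^f_{\{1\}}=\frac{1}{1+|1+z|^2}\,\dbar\Big[\frac1{z^2}\Big]
=\frac1{2+z}\,\dbar\Big[\frac1{z^2}\Big].
\]
Its annihilator is $(z^2)=\fa$, as Theorem~A predicts. However, $T$ is not a
constant multiple of $\dbar[1/z^2]$. Thus the constants $C_\I$ in Theorem~C
of the arXiv version of~\cite{JW} must be allowed to be invertible
holomorphic functions. This has no effect on annihilators.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\begin{thebibliography}{99}

\bibitem{A}\listing{M.\ Andersson}
{Residue currents and ideals of holomorphic functions}
{Bull.\ Sci.\ Math.\ {\bf 128} (2004), 481--512}

\bibitem{AW}\listing{M.\ Andersson \& E.\ Wulcan}
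{Decomposition of residue currents}
{J.\ Reine Angew.\ Math.\ {\bf 638} (2010), 103--118}

\bibitem{BH}\listing{W.\ Bruns \& J.\ Herzog}
{Cohen-Macaulay rings}
{Cambridge University Press, Cambridge, 1993}

\bibitem{SRS}\listing{B.\ de Smit, K.\ Rubin \& R.\ Schoof}
{Criteria for complete intersections}
{in Modular Forms and Fermat's Last Theorem, Springer, 1997, 343--355}

\bibitem{DS}\listing{A.\ Dickenstein \& C.\ Sessa}
{Canonical representatives in moderate cohomology}
{Invent.\ Math.\ {\bf 80} (1985), 417--434}

\bibitem{Hi}\listing{M.\ Hickel}
{Une note \`a propos du Jacobien de $n$ fonctions holomorphes \`a l'origine
de $\C^n$}
{Ann.\ Polon.\ Math.\ {\bf 94} (2008), 245--264}

\bibitem{H}\listing{H.\ Hironaka}
{Resolution of singularities of an algebraic variety over a field of
characteristic zero I, II}
{Ann.\ of Math.\ {\bf 79} (1964), 109--326}

\bibitem{JW}\listing{M.\ Jonsson \& E.\ Wulcan}
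{On Bochner-Martinelli residue currents and their annihilator ideals}
{Ann.\ Inst.\ Fourier {\bf 59} (2009), 2119--2142; arXiv:0811.0636}

\bibitem{L}\listing{R.\ L\"ark\"ang}
{A comparison formula for residue currents}
{arXiv:1207.1279}

\bibitem{LM}\listing{R.\ L\"ark\"ang \& E.\ Mazzilli}
{Elementary construction of residue currents associated to Cohen-Macaulay
ideals}
{arXiv:1605.09217}

\bibitem{Laz}\listing{R.\ Lazarsfeld}
{Positivity in algebraic geometry II}
{Springer, Berlin, 2004}

\bibitem{P}\listing{M.\ Passare}
{Residues, currents, and their relation to ideals of holomorphic functions}
{Math.\ Scand.\ {\bf 62} (1988), 75--152}

\bibitem{PTY}\listing{M.\ Passare, A.\ Tsikh \& A.\ Yger}
{Residue currents of the Bochner-Martinelli type}
{Publ.\ Mat.\ {\bf 44} (2000), 85--117}

\bibitem{Wi}\listing{H.\ Wiebe}
{\"Uber homologische Invarianten lokaler Ringe}
{Math.\ Ann.\ {\bf 179} (1969), 257--274}

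\bibitem{W}\listing{E.\ Wulcan}
{Residue currents of monomial ideals}
{Indiana Univ.\ Math.\ J.\ {\bf 56} (2007), 365--388}

\bibitem{W2}\listing{E.\ Wulcan}
{On weighted Bochner-Martinelli residue currents}
{Math.\ Scand.\ {\bf 110} (2012), 18--34}

\end{thebibliography}
\end{document}
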